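\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,bm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\T{\mathcal{T}}
\def\J{\mathcal{J}}
\def\M{\mathcal{M}}
\def\tM{\widetilde{\mathcal{M}}}
\def\Q{\mathcal{Q}}
\def\G{\mathscr{G}}
\def\R{\mathbb{R}}
\DeclareMathOperator{\Osc}{Osc}

\begin{document}
\title[Sabot's criterion for $p$-energies]{A short proof of Sabot's criterion for $p$-energies on p.c.f. self-similar sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Cao, Gu and Qiu which extends Sabot's criterion for eigenforms on p.c.f. self-similar sets to all $1<p<\infty$. A monotone iteration produces approximate eigenforms, and composition with one $1$-Lipschitz function shows that a degenerate limit would violate the criterion. No fixed point theorem and no analysis of orbits near degenerate forms is needed. We also recover their characterization of existence by resistance ratios, and the existence of symmetric eigenforms on affine nested fractals.
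\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
This paper concerns the existence of self-similar $p$-energies, $1<p<\infty$, on post critically finite (p.c.f.) self-similar sets. The model is the unit interval, where
\[\min_{t\in\R}\big(|a-t|^p+|t-b|^p\big)=2^{1-p}|a-b|^p.\]
Because of this identity, the rescaled dyadic energies of $f\in W^{1,p}$ increase to $\int_0^1|f'|^p$. On a p.c.f. set $K$ with boundary $V_0$, one puts a weighted copy of an energy $E$ on each cell and minimizes over the interior vertices, obtaining a new energy $\T E$ on $V_0$. A non-degenerate solution of $\T E=\lambda E$ is called an eigenform, and it generates a self-similar $p$-energy in the same way.

For $p=2$, Lindstr{\o}m \cite{L} found eigenforms on nested fractals, and Sabot \cite{Sabot} gave a general criterion in terms of equivalence relations on $V_0$. Metz \cite{M2} removed an additional hypothesis from it. Peirone \cite{Pe} gave a shorter proof through Brouwer's theorem. That proof quotes its most technical step, an estimate of $\T$ near degenerate forms, from \cite[Proposition 4.23]{Sabot}. A criterion of the same shape for order-preserving maps of the positive orthant is due to Lins \cite{Lins}.

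For $p\neq2$, one works in an infinite-dimensional cone of energies, following Herman, Peirone and Strichartz \cite{HPS}. The extension of Sabot's criterion to this setting is the main theorem of Cao, Gu and Qiu \cite[Theorem 8.3]{CGQ}, and we know of no other proof of it. They follow an orbit $\T^nE$ as it approaches the degenerate forms, approximate $\T$ there by a modified trace, and show by induction over chains of equivalence relations that the orbit comes back. The averaging method of Kusuoka and Zhou \cite{KZ} then turns the orbit into an eigenform. See \cite{KS,CJQ} for later work on these eigenforms.

We reprove this theorem, as Theorem \ref{thmmain} below, without following any orbit. Fix a reference energy $D$. We solve $D+\T G=\mu G$ by monotone iteration, let $\mu$ decrease to its critical value $\lambda$, and take a normalized limit. If the limit is non-degenerate, it is an eigenform. Otherwise its kernel defines a preserved relation, and the two numbers compared in Sabot's criterion lie on the wrong sides of $\lambda$. The one estimate needed is Lemma \ref{lemshort}, which for $p=2$ is the estimate that Peirone quotes. We prove it by flattening a minimizer with a $1$-Lipschitz function.

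Extracting an eigenvector from the blow-up of a resolvent is a classical idea of Krein--Rutman theory; see \cite{Bo}. Here it can be viewed as an Abel version of the averaging in \cite{KZ,CGQ}. In outline our proof is closest to \cite{Pe}, whose anti-attracting condition amounts to excluding nearly degenerate solutions of $\varepsilon D+\T E=\mu E$. The simplification comes from constructing such solutions by monotonicity, and from the direct proof of Lemma \ref{lemshort}.

Sections \ref{sec2} and \ref{sec3} contain the definitions and two elementary lemmas. In Section \ref{sec4} we construct approximate eigenforms, and in Section \ref{sec5} we prove the criterion. As by-products, not used for the criterion, we reprove \cite[Theorem 4.2]{CGQ} in Section \ref{sec4} and treat affine nested fractals in Section \ref{sec6}. We do not revisit the passage from an eigenform to a closed form on $L^p(K)$, for which see \cite[Section 5]{CGQ}.

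The exponent $p\in(1,\infty)$ is fixed throughout. For a finite set $A$, let $l(A)=\R^A$ and $\Osc(f)=\max f-\min f$. The letter $C$ denotes a positive constant whose value may change.

\section{Energies on finite sets}\label{sec2}
We use the classes of energies from \cite{HPS,CGQ}.

\begin{definition}
Let $A$ be a finite set.

(a). $\tM(A)$ is the set of convex functions $E:l(A)\to[0,\infty)$ such that
\[E(tf+c)=|t|^pE(f),\qquad E\big((f\vee0)\wedge1\big)\leq E(f)\]
for all $f\in l(A)$ and $t,c\in\R$. The inequality is called the Markov property. We write $E\in\M(A)$ if moreover $\ker E=\{f:E(f)=0\}$ consists of the constants.

(b). The trace on $A$ of $E\in\tM(B)$, where $B\supset A$, is $[E]_A(f)=\inf\{E(g):g|_A=f\}$.

(c). $\Q'(A)$ is the set of traces on $A$ of connected finite networks, that is, of energies in $\M(B)$, $B\supset A$, of the form $\sum_{x,y\in B}a_{x,y}|g(x)-g(y)|^p$ with $a_{x,y}\geq0$. Its closure in $\M(A)$, for the norm $\|E\|=\max_{0\leq f\leq1}|E(f)|$, is denoted by $\Q(A)$.
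\end{definition}

For $E\in\tM(A)$, the function $E^{1/p}$ is a seminorm on a finite-dimensional space. So $\ker E$ is a subspace, and $E$ attains its infimum on every affine subspace. For any two $p$-th powers of seminorms,
\begin{equation}\label{eqker}
\ker E'\subset\ker E\quad\Longrightarrow\quad E\leq CE'\ \text{ for some }C.
\end{equation}
By homogeneity, for $E,E'\in\tM(A)$,
\begin{equation}\label{eqnorm}
|E(f)-E'(f)|\leq\|E-E'\|\Osc(f)^p.
\end{equation}
In particular, $E^{1/p}$ is Lipschitz with a constant depending only on $\|E\|$. By the Arzel\`a--Ascoli theorem, every bounded sequence in $\tM(A)$ has a subsequence converging in $\tM(A)$. Finally,
\begin{equation}\label{eqlip}
E(\varphi\circ f)\leq E(f)\quad\text{if $E\in\Q(A)$ and $\varphi:\R\to\R$ is $1$-Lipschitz},
\end{equation}
since this holds term by term for networks and passes to traces and limits.

For an equivalence relation $\J$ on $A$, we identify $l(A/\J)$ with the space of functions on $A$ that are constant on each class. We call $\J$ \emph{non-trivial} if $1<\#(A/\J)<\#A$. For $x\neq y$, the \emph{conductance}, or reciprocal of the $p$-resistance, is
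\[c_E(x,y)=\min\{E(f):f(x)=1,\ f(y)=0\}.\]
It satisfies $c_E(x,y)|f(x)-f(y)|^p\leq E(f)$ for all $f$. It is continuous in $E$, since the Markov property allows us to minimize over $0\leq f\leq1$.

\begin{lemma}\label{lemker}
Let $E\in\tM(A)$.

(a). There is an equivalence relation $\J_E$ such that $\ker E=l(A/\J_E)$. For $x\neq y$, we have $x\J_Ey$ if and only if $c_E(x,y)>0$.

(b). If $E_n\to E$ in $\tM(A)$, then there is $C$ such that $E\leq CE_n$ for all large $n$.
\end{lemma}
\begin{proof}
(a). Let $x\J_Ey$ mean that $f(x)=f(y)$ for all $f\in\ker E$. A generic $f\in\ker E$ takes different values on different classes. The Markov property, applied to affine functions of $f$, puts all the indicators $1_{\{f\geq t\}}$ in $\ker E$, and these span $l(A/\J_E)$. The second assertion holds because the minimum defining $c_E$ is attained.

(b). For distinct $x,y$ with $x\J_Ey$, we have $c_{E_n}(x,y)\to c_E(x,y)>0$. So by \eqref{eqker}, for large $n$,
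\[E(f)\leq C_1\max_{x\J_Ey}|f(x)-f(y)|^p\leq C_2E_n(f).\qedhere\]
\end{proof}

\section{The renormalization maps}\label{sec3}
Let $K=\bigcup_{i=1}^NF_iK\subset\R^d$ be a connected p.c.f. self-similar set with boundary $V_0$, $\#V_0\geq2$; see \cite[Chapter 1]{K}. Put $V_1=\bigcup_iF_iV_0$. Until Section \ref{sec6}, we only use that $V_1$ is finite and contains $V_0$, that each $F_i$ is injective, and that any two points of $V_1$ are joined by a chain of overlapping sets $F_iV_0$. We write $\tM,\M,\Q',\Q$ for the classes on $V_0$.

\begin{definition}
Fix $\bm r=(r_1,\dots,r_N)\in(0,\infty)^N$. For $E\in\tM$, define
\[\Lambda E(g)=\sum_{i=1}^Nr_i^{-1}E(g\circ F_i)\quad\text{for }g\in l(V_1),\qquad \T E=[\Lambda E]_{V_0}.\]
An eigenform is an $E\in\M$ such that $\T E$ is a positive multiple of $E$.
\end{definition}

The map $\T:\tM\to\tM$ is order-preserving and positively homogeneous, and $\T\M\subset\M$ by connectedness. It is continuous at each $E\in\M$: if $E_n\to E$, then \eqref{eqker} and \eqref{eqnorm} give $(1-o(1))E\leq E_n\leq(1+o(1))E$, and we apply $\T$. The class $\Q'$ is closed under positive multiples, under sums (glue two networks along $V_0$), and under $\T$ (attach a weighted copy of the network to each $F_iV_0$).\vspace{0.2cm}

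\noindent\textbf{($\G$-symmetry).} Let $\G$ be a group acting on $V_0$, possibly trivial. Call $E$ \emph{symmetric} if $E(f\circ\sigma)=E(f)$ for all $\sigma\in\G$. We assume that $\T$ maps symmetric energies to symmetric energies. This is the property of symmetric $K$ and $\bm r$ recorded in \cite[Section 3]{CGQ}, and it is all that we use. See also \cite[Section 8.4]{KS} on the choice of $\G$.

\begin{definition}
Let $\J$ be an equivalence relation on $V_0$.

(a). $\J$ is a $\G$-relation if $x\J y$ implies $\sigma(x)\J\sigma(y)$ for all $\sigma\in\G$.

(b). Let $\J^{(1)}$ be the equivalence relation on $V_1$ generated by the pairs $(F_ix,F_iy)$ with $x\J y$. We call $\J$ preserved if $\J^{(1)}|_{V_0}=\J$.

(c). For $\J$ non-trivial and preserved, define $\T_{V_0/\J}:\M(V_0/\J)\to\M(V_0/\J)$ by
\[\T_{V_0/\J}E(f)=\min\big\{\Lambda E(g):g\in l(V_1/\J^{(1)}),\ g|_{V_0}=f\big\}.\]
\end{definition}

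The map $\T_{V_0/\J}$ is also order-preserving and positively homogeneous. We apply it to $E\in\M$ by first restricting $E$ to $l(V_0/\J)$, which gives an element of $\M(V_0/\J)$.

For $E\in\tM$ we have $\ker\Lambda E=l(V_1/\J_E^{(1)})$, and $\ker\T E$ consists of the restrictions of these functions to $V_0$. Hence
\begin{equation}\label{eqpres}
\J_E\text{ is preserved}\quad\Longleftrightarrow\quad\ker\T E=\ker E.
\end{equation}

We write $\sup(E'|E)$ for the least $b$ with $E'\leq bE$, and $\inf(E'|E)$ for the greatest $a$ with $E'\geq aE$. The following comparison principle is well known; compare \cite{M1}, \cite[Lemma 4.1]{Pe} and \cite[Lemma 3.4]{CGQ}.

\begin{lemma}\label{lemcomp}
Let $S$ be $\T$ or $\T_{V_0/\J}$, and let $E\neq0$ and $E'$ be energies in its domain with $\ker E'\subset\ker E$. If $SE\geq aE$ and $SE'\leq bE'$ with $a,b\geq0$, then $a\leq b$.
\end{lemma}
\begin{proof}
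By \eqref{eqker}, there is a least $t>0$ with $E\leq tE'$. Then $aE\leq SE\leq tSE'\leq btE'$, so $a>b$ would contradict the choice of $t$.
\end{proof}

\section{Approximate eigenforms}\label{sec4}
Put
\[D(f)=\sum_{x,y\in V_0}|f(x)-f(y)|^p,\qquad\lambda=\inf_{E\in\M}\sup(\T E|E).\]
Note that $E\leq\|E\|D$ for all $E\in\tM$. By Lemma \ref{lemcomp}, $\lambda\geq\inf(\T D|D)>0$, and every eigenform has eigenvalue $\lambda$.

For $E\in\M$, let $\delta(E)=\min_{x\neq y}c_E(x,y)/\max_{x\neq y}c_E(x,y)$. The following condition and theorem are from \cite[Section 4]{CGQ}.\vspace{0.2cm}

\noindent(\textbf{A}). $\inf_{k\geq0}\delta(\T^kE)>0$ for some $E\in\M$.

\begin{theorem}\label{thmA}
An eigenform exists if and only if (\textbf{A}) holds. In that case there is a symmetric eigenform in $\Q$.
\end{theorem}

This theorem and Sabot's criterion will both be deduced from the next proposition, which needs no hypothesis.

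\begin{proposition}\label{propapprox}
There are symmetric $E_n\in\Q$, numbers $\mu_n\to\lambda$, and a symmetric $E_*\in\tM\setminus\{0\}$ such that
\begin{equation}\label{eqapprox}
E_n\to E_*,\qquad\T E_n\leq\mu_nE_n,\qquad\T E_n\to\lambda E_*.
\end{equation}
If $E_*\in\M$, then $E_*$ is a symmetric eigenform in $\Q$.
\end{proposition}
\begin{proof}
Fix $\mu>\lambda$, and define
\begin{equation}\label{eqiter}
G_0=0,\qquad G_{k+1}=\mu^{-1}(D+\T G_k).
\end{equation}
By induction the sequence increases, and $G_k$ is a symmetric element of $\Q'$ for $k\geq1$. Choose $E\in\M$ with $\sup(\T E|E)<\mu$. After multiplying $E$ by a large constant, we have $D+\T E\leq\mu E$, and then $G_k\leq E$ for all $k$. By monotonicity and compactness, $G_k$ converges in norm to some $G\geq\mu^{-1}D$. Thus $G$ is a symmetric element of $\Q$, and
\[D+\T G=\mu G.\]
Since $G\leq\|G\|D$, this gives $\T G\leq(\mu-\|G\|^{-1})G$. By the definition of $\lambda$, we get $\|G\|^{-1}\leq\mu-\lambda$. Hence $E^{\mu}=G/\|G\|$ has norm $1$ and satisfies
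\[0\leq\mu E^{\mu}-\T E^{\mu}\leq(\mu-\lambda)D.\]
Choose $\mu_n\downarrow\lambda$ so that $E_n=E^{\mu_n}$ converges, and call the limit $E_*$. This proves \eqref{eqapprox}. The last assertion follows because $\Q$ is closed in $\M$ and $\T$ is continuous on $\M$.
\end{proof}

Readers interested only in Sabot's criterion can now go to Section \ref{sec5}. The next proof uses the familiar convexity of balls in Hilbert's projective metric; see \cite{N}.

\begin{proof}[Proof of Theorem \ref{thmA}]
An eigenform satisfies (\textbf{A}), since $\delta$ is invariant under scaling.

Conversely, let $E$ be as in (\textbf{A}), and put $H_k=\T^kE/\|\T^kE\|$. The conductances of the $H_k$ are bounded away from $0$. Otherwise, by (\textbf{A}), some limit point of $(H_k)$ would have all conductances zero, so it would vanish by Lemma \ref{lemker} (a), although its norm is $1$. Hence there is $L$ such that $H_k\leq D\leq LH_k$ for all $k$. The set
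\[\mathcal B_k=\{G\in\tM:\ sH_k\leq G\leq LsH_k\text{ for some }s\geq0\}\]
is a convex cone containing $0$ and $D$, and $\T\mathcal B_k\subset\mathcal B_{k+1}$. So for every $\mu>\lambda$, the iterates \eqref{eqiter} satisfy $G_k\in\mathcal B_k$, and therefore $G_k\geq L^{-2}\|G_k\|D$. Passing to the limits gives $E_*\geq L^{-2}D$. Thus $E_*\in\M$, and Proposition \ref{propapprox} applies.
\end{proof}

\section{Sabot's criterion}\label{sec5}
Let $\J$ be a non-trivial preserved relation. Let $\tM_\J$ be the set of energies of the form $\sum_{I\in V_0/\J}E_I(f|_I)$ with $E_I\in\M(I)$. Each of them has kernel $l(V_0/\J)$. As in \cite[Definition 8.2]{CGQ}, put
\begin{gather*}
\overline\rho_\J=\inf_{E\in\tM_\J}\sup(\T E|E),\qquad
\underline\rho_\J=\sup_{E\in\tM_\J}\inf(\T E|E),\\
\underline\rho_{V_0/\J}=\sup_{E\in\M(V_0/\J)}\inf(\T_{V_0/\J}E|E).
\end{gather*}

\begin{theorem}[{\cite[Theorem 8.3]{CGQ}}]\label{thmmain}
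(a). \textbf{Non-existence:} Suppose that $\underline\rho_\J>\underline\rho_{V_0/\J'}$ for some non-trivial preserved $\G$-relations $\J,\J'$. Then there is no eigenform, symmetric or not.

(b). \textbf{Existence:} Suppose that $\overline\rho_\J<\underline\rho_{V_0/\J}$ for every non-trivial preserved $\G$-relation $\J$. Then there is a symmetric eigenform in $\Q$, and (\textbf{A}) holds.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thmmain} (a)]
Let $E$ be an eigenform, so that $\T E=\lambda E$. Lemma \ref{lemcomp} gives $\underline\rho_\J\leq\lambda$. On $l(V_0/\J')$ we have $\T_{V_0/\J'}E\geq\T E=\lambda E$, because the first minimum is over fewer functions. So $\underline\rho_{V_0/\J'}\geq\lambda\geq\underline\rho_\J$, contrary to the hypothesis.
\end{proof}

\subsection{Nearly degenerate energies}
For part (b), we need to know that the inequality $\T_{V_0/\J}E\geq\T E$ is almost an equality when $E$ is close to an energy with kernel $l(V_0/\J)$.

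\begin{lemma}\label{lemshort}
Let $E_n\in\Q$ converge to $E_*\in\tM$, and suppose that $\J=\J_{E_*}$ is non-trivial and preserved. Put $\varepsilon_n=\|E_n-E_*\|^{1/p}$. Then there is $C$ such that, for all large $n$,
\[\T_{V_0/\J}E_n(f)\leq(1+C\varepsilon_n)^p\,\T E_n(f),\qquad\forall f\in l(V_0/\J).\]
\end{lemma}
\begin{proof}
The constants below do not depend on $n$ or $f$. Let $\nu_n$ be the seminorm $(\T_{V_0/\J}E_n)^{1/p}$ on $l(V_0/\J)$. Since $E_*$ vanishes on this space, \eqref{eqnorm} gives $E_n\leq\varepsilon_n^pD$ there. Hence
\begin{equation}\label{eqsmall}
\nu_n(u)\leq\varepsilon_n\big(\T_{V_0/\J}D(u)\big)^{1/p}\leq C_1\varepsilon_n\Osc(u),\qquad\forall u\in l(V_0/\J).
\end{equation}

Fix $f\in l(V_0/\J)$, and let $g\in l(V_1)$ be an extension with $\Lambda E_n(g)=\T E_n(f)$. Consider the set
\[U=\bigcup_{I\in V_1/\J^{(1)}}\big[\min_Ig,\ \max_Ig\big]\subset\R.\]
Its length $|U|$ is at most $\sum_I\Osc(g|_I)$, which is a seminorm in $g$ with kernel $l(V_1/\J^{(1)})=\ker\Lambda E_*$. By \eqref{eqker} and Lemma \ref{lemker} (b), for large $n$,
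\begin{equation}\label{eqU}
|U|^p\leq C_2\Lambda E_*(g)\leq C_3\Lambda E_n(g)=C_3\T E_n(f).
\end{equation}

Now let
\[\varphi(t)=\int_0^t1_{\R\setminus U}(s)\,ds.\]
This function is $1$-Lipschitz and constant on each of the intervals forming $U$. So $\varphi\circ g$ belongs to $l(V_1/\J^{(1)})$ and extends $\varphi\circ f$. By \eqref{eqlip},
\[\nu_n(\varphi\circ f)^p\leq\Lambda E_n(\varphi\circ g)\leq\Lambda E_n(g)=\T E_n(f).\]
Also $t-\varphi(t)=\int_0^t1_U(s)\,ds$, so $\Osc(f-\varphi\circ f)\leq|U|$. Using \eqref{eqsmall} and \eqref{eqU}, we conclude that
\begin{align*}
\nu_n(f)&\leq\nu_n(\varphi\circ f)+\nu_n(f-\varphi\circ f)\\
&\leq\big(\T E_n(f)\big)^{1/p}+C_1\varepsilon_n|U|\leq(1+C\varepsilon_n)\big(\T E_n(f)\big)^{1/p}.\qedhere
\end{align*}
\end{proof}

\subsection{Existence}
\begin{proof}[Proof of Theorem \ref{thmmain} (b)]
Take $E_n,\mu_n,E_*$ from Proposition \ref{propapprox}. It suffices to show that $E_*\in\M$. Indeed, $E_*$ is then a symmetric eigenform in $\Q$, and (\textbf{A}) holds because $\delta(\T^kE_*)=\delta(E_*)$ for all $k$.

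Suppose that $E_*\notin\M$. As $E_*$ is non-zero and symmetric, $\J=\J_{E_*}$ is a non-trivial $\G$-relation. For any $f\in l(V_0)$ and any extension $g\in l(V_1)$ of $f$,
\[\Lambda E_*(g)=\lim_{n\to\infty}\Lambda E_n(g)\geq\lim_{n\to\infty}\T E_n(f)=\lambda E_*(f).\]
In the other direction, Lemma \ref{lemker} (b) gives $\T E_*\leq C\T E_n$ for large $n$. Therefore
\[\lambda E_*\leq\T E_*\leq C\lambda E_*.\]
By \eqref{eqpres}, $\J$ is preserved. Every element of $\tM_\J$ has the same kernel as $E_*$, so Lemma \ref{lemcomp} gives $\lambda\leq\overline\rho_\J$.

By Lemma \ref{lemshort} and \eqref{eqapprox}, for large $n$,
\[\T_{V_0/\J}E_n\leq(1+C\varepsilon_n)^p\mu_nE_n\quad\text{on }l(V_0/\J).\]
So Lemma \ref{lemcomp} gives $\underline\rho_{V_0/\J}\leq(1+C\varepsilon_n)^p\mu_n$. Letting $n\to\infty$, we obtain
\[\underline\rho_{V_0/\J}\leq\lambda\leq\overline\rho_\J,\]
which contradicts the hypothesis.
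\end{proof}

\noindent\textbf{Remark.} The energies $E_n$ may degenerate on several scales, but only the coarsest information, $\ker E_*$, enters the proof. Lemma \ref{lemshort} is a relative estimate, so it holds however degenerate $E_n$ is on $l(V_0/\J)$. This is why chains of preserved relations, which are excluded by hypothesis in \cite{Sabot} and handled by induction in \cite{CGQ}, do not appear.

\section{Application to affine nested fractals}\label{sec6}
For a word $w=w_1\cdots w_n$, write $F_w=F_{w_1}\circ\cdots\circ F_{w_n}$ and $r_w=r_{w_1}\cdots r_{w_n}$. Let $V_n=\bigcup_{|w|=n}F_wV_0$. For distinct words $w,v$ of the same length, we have (see \cite[Proposition 1.3.5]{K})
\begin{equation}\label{eqnest}
F_wK\cap F_vK=F_wV_0\cap F_vV_0.
\end{equation}

For distinct $x,y\in V_0$, let $\sigma_{x,y}$ be the reflection of $\R^d$ in the hyperplane bisecting them, and let $\G$ be the group generated by these reflections. As in \cite[Definition 6.2]{CGQ}, $K$ is an \emph{affine nested fractal} if each $\sigma\in\G$ induces, for each $n\geq0$, a permutation $w\mapsto\sigma w$ of the words of length $n$ with $\sigma F_wK=F_{\sigma w}K$ and $\sigma F_wV_0=F_{\sigma w}V_0$. We call $\bm r$ symmetric if $r_{\sigma w}=r_w$ for all $\sigma$ and $w$. In \cite{CGQ} this is stated for words of length one and used for all words.

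\begin{theorem}[{cf. \cite[Theorem 6.3]{CGQ}, \cite[Theorem 8.50]{KS}}]
On an affine nested fractal with symmetric $\bm r$, condition (\textbf{A}) holds and there is a symmetric eigenform in $\Q$.
\end{theorem}

We use the reflection argument of \cite{CGQ}, with $\Osc^p$ in place of the nearest-neighbor energy. The last step is a version of the connectivity property in \cite[Lemma 3.8.6]{K}.

\begin{proof}
We first check that $\T$ preserves symmetry. If an isometry $\tau$ of $V_0$ moves $x$, then $\sigma_{x,\tau x}\circ\tau$ fixes $x$ and every fixed point of $\tau$. So every isometry of $V_0$ is the restriction of an element of $\G$. This applies to $F_{\sigma i}^{-1}\circ\sigma\circ F_i$, and gives $\Lambda E(g\circ\sigma)=\Lambda E(g)$ for symmetric $E$, as required.

Let $E=\Osc^p\in\M$, and let $H$ be any limit point of $\T^nE/\|\T^nE\|$. It suffices to show that $H\in\M$, for then (\textbf{A}) holds by compactness and Theorem \ref{thmA} applies. By \eqref{eqnest} and induction, $\T^nE$ is the trace on $V_0$ of
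\[\mathcal E_n(g)=\sum_{|w|=n}r_w^{-1}\Osc(g|_{F_wV_0})^p,\qquad g\in l(V_n).\]

\noindent\textit{Claim. If $x,y,z\in V_0$ are distinct and $|x-z|\leq|x-y|$, then $c_H(x,y)\leq2^pc_H(x,z)$.}\vspace{0.2cm}

Let $\sigma=\sigma_{y,z}$, and let $g\in l(V_n)$ satisfy $g(x)=1$, $g(z)=0$. Put $h=g$ on the closed side of the mirror containing $z$, and $h=g\circ\sigma$ on the other side. Then $h(x)=1$ and $h(y)=0$. For each word $w$ of length $n$,
\[\Osc(h|_{F_wV_0})\leq\Osc(g|_{F_wV_0})+\Osc(g|_{F_{\sigma w}V_0}).\]
This is clear if $F_wV_0$ lies on one side. Otherwise the connected set $F_wK$ meets the mirror, and so meets $F_{\sigma w}K$. Then $F_wV_0$ meets $F_{\sigma w}V_0$, either by \eqref{eqnest} or because $\sigma w=w$, and the inequality follows. Summing over $w$ gives $\mathcal E_n(h)\leq2^p\mathcal E_n(g)$. Minimizing over $g$ and passing to the limit proves the Claim.\vspace{0.2cm}

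Suppose that $H\notin\M$. Among the pairs not related by the $\G$-relation $\J=\J_H$, choose $x,z$ at minimal distance. Since $H\neq0$ and $\G$ is transitive on $V_0$, there is $y\neq x$ with $x\J y$. By the Claim and Lemma \ref{lemker} (a), $|x-y|<|x-z|$. So $x$ and $y$ lie on the same side of the mirror of $\sigma=\sigma_{y,z}$, and
\[|x-z|^2=|x-y|^2+|x-\sigma x|\,|y-z|.\]
Since $x\J y$, we have $(\sigma x)\J z$. Hence neither the pair $x,\sigma x$ nor the pair $y,z$ is related. By minimality, the last product is at least $|x-z|^2$, which contradicts $x\neq y$.
\end{proof}

\end{document}
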